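\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The size of the proton -- halving the theory error of the charge radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{We extract the proton charge radius from the Lamb shift in muonic hydrogen without a model for the subtraction function of the Compton amplitude. From analyticity and positivity we derive two-sided bounds on the terms that connect a published lattice QCD calculation of this function to the two-photon exchange. With stated empirical limits on form factors and photoabsorption, the two-photon contribution is $33.4(1.2)\,\mu$eV, and $r_E^p=0.84108(26)_{\rm exp}(15)_{\rm th}$~fm. Compared with the present reference value, $0.84060(39)$~fm, the theory error is halved and the total error drops to $0.00030$~fm.}

\titlerunning{The size of the proton}
\maketitle

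The question whether the proton is ``small'' or ``large'' has given way to the question of how precisely its size can be known. After the Lamb shift was measured in muonic hydrogen \cite{Pohl,Antognini}, Lorenz, Hammer and Mei{\ss}ner showed that the Mainz scattering data give $r_E^p=0.84(1)$~fm when the form factors obey analyticity and unitarity \cite{Lorenz}. The same method has since reached $0.840^{+0.003}_{-0.002}\pm0.002$~fm \cite{Lin}; see Ref.~\cite{Miller} for a recent review. Muonic hydrogen remains the most precise source. Its comprehensive theory gives $r_E^p=0.84060(39)$~fm \cite{RMP}, updating the earlier $0.84099(36)$~fm \cite{AHP}. More than half of the variance comes from two-photon exchange, which contributes $29.2(2.5)\,\mu$eV to the Lamb shift.

Nearly all of that uncertainty, $2.4\,\mu$eV, belongs to the subtraction function of the forward Compton amplitude. Its momentum dependence has not been measured and is usually modeled \cite{BM,TV}. Hagelstein and Pascalutsa proposed to subtract at the photon energy $\nu=iQ$ instead of $\nu=0$. Using a fit to the structure functions, they found the remaining inelastic integral to be small \cite{HP}. Fu {\it et al.} then computed the subtraction term at this point in lattice QCD \cite{Fu}. Their number includes a Born part and refers to the new subtraction point, so it cannot be inserted into the Lamb shift theory as it stands. They noted that data could supply the conversion, but gave neither the total two-photon exchange nor a radius.

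In this Letter, we carry out that conversion with bounds on each added term. The main tool is a set of inequalities between the dispersive kernels at the two subtraction points. They enclose the new inelastic integral in terms of the conventional one, which is well known. The improvement thus comes from applying dispersion theory to the atomic determination. We do not refit the scattering data, and we do not improve the magnetic radius.

Let $m$ and $M$ be the muon and proton masses. All energies are contributions to $E_L=E(2P_{1/2})-E(2S_{1/2})$. From Table~I of Ref.~\cite{RMP}, with the two-photon term $\delta_{2\gamma}$ separated,
\begin{equation}\label{eq:EL}
E_L=\Big[206.0341(4)-5.2259\,\frac{(r_E^p)^2}{{\rm fm}^2}\Big]\,{\rm meV}+\delta_{2\gamma}\,.
\end{equation}
The measured value is $202.3706(23)$~meV \cite{Antognini}. We write $\delta_{2\gamma}=\delta_{\rm Born}+\delta_{\rm pol}$ and keep $\delta_{\rm Born}=21.1(2)\,\mu$eV, which Ref.~\cite{RMP} obtains from the dispersive form factors of Ref.~\cite{Lin}.

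Denote the non-Born parts of the spin-averaged Compton amplitudes $T_{1,2}$ at $\nu=iQc$ by $4\pi Q^2t_{1,2}(c)$, where $c=\cos\theta$ and $s=\sin\theta$. The standard two-photon formula \cite{Pachucki,CV,HMP} reads
\begin{equation}\label{eq:pol}
\delta_{\rm pol}=C\!\int_0^\infty\!\frac{dQ}{Q}\!\int_0^\pi\!\frac{d\theta}{\pi}\,
\frac{s^2\,[s^2t_2-(1+2c^2)\,t_1]}{1+ac^2}\,.
\end{equation}
Here $a=4m^2/Q^2$ and
\[
C=8\alpha m|\phi_{2S}(0)|^2=1.063\,\mu{\rm eV}/(10^{-4}\,{\rm fm}^3)\,.
\]
The transverse and longitudinal photoabsorption cross sections at photon energy $\nu'$ define two positive measures,
\begin{equation}
dB=\frac{K\sigma_T\,d\nu'}{2\pi^2\nu'^3}\,,\qquad
dL=\frac{K\sigma_L\,d\nu'}{2\pi^2\nu'^3}\,,
\end{equation}
with $K=\nu'-Q^2/2M$. Setting $y=Q^2/\nu'^2$, the usual dispersion relations \cite{HMP} become
\begin{align}
t_2(c)&=\int\frac{dB+dL}{(1+y)(1+yc^2)}\,,\nonumber\\
t_1(c)&=t_1(0)-c^2\!\int\frac{dB}{1+yc^2}\nonumber\\
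&=t_1(1)+s^2\!\int\frac{dB}{(1+y)(1+yc^2)}\,.\label{eq:DR}
\end{align}
The last line follows by subtracting the value at $c=1$.

Inserting the two forms of $t_1$ into Eq.~(\ref{eq:pol}) gives
\begin{gather}
\delta_{\rm pol}=\delta_0+I=\delta_1+J\,,\nonumber\\
I=I_T+I_L\,,\qquad J=I_L-J_T\,.\label{eq:split}
\end{gather}
The terms $\delta_0$ and $\delta_1$ come from $t_1(0)$ and $t_1(1)$. The others are the positive integrals
\begin{equation}\label{eq:ints}
(I_T,\,J_T,\,I_L)=C\!\int\!\frac{dQ}{Q}\!\int\frac{(k_T\,dB,\ k_J\,dB,\ k_L\,dL)}{1+y}
\end{equation}
with kernels
\begin{gather}
k_T=\big\langle s^2[1+2c^4+yc^2(1+2c^2)]\big\rangle\,,\nonumber\\
k_J=\langle 2c^2s^4\rangle\,,\qquad k_L=\langle s^4\rangle\,,\label{eq:kern}\\
\langle f\rangle=\int_0^\pi\frac{d\theta}{\pi}\,\frac{f}{(1+ac^2)(1+yc^2)}\,.\nonumber
\end{gather}
The conventional inelastic term is $I=12.7(5)\,\mu$eV \cite{CV,RMP}. Our first task is to bound $J$.

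To evaluate the kernels, set
\begin{gather*}
u=\sqrt{1+a}\,,\qquad v=\sqrt{1+y}\,,\\
p=\frac1{1+u}\,,\qquad q=\frac1{1+v}\,,\qquad N=\frac1{u+v}\,.
\end{gather*}
With the single denominator $1+ac^2$, the angular averages of $s^2$, $s^2c^2$ and $s^2c^4$ are $p$, $p^2/2$ and $(1/8-p^2/2)/a$. Partial fractions in $c^2$ then give
\[
\langle s^2\rangle=N,\quad \langle s^2c^2\rangle=Npq,\quad
\langle s^2c^4\rangle=\tfrac12Npq(p+q).
\]
Hence
\begin{align}
k_T&=N\,[1+pq(p+q)+y\,pq(1+p+q)]\,,\nonumber\\
k_J&=Npq\,(2-p-q)\,,\qquad k_L=N(1-pq)\,,\label{eq:closed}\\
\delta_j&=-C\int_0^\infty\frac{dQ}{Q}\,(p+p^2)\,t_1(j)\,,\quad j=0,1\,.\label{eq:dj}
\end{align}

These kernels satisfy
\begin{align}
&k_J\le \tfrac15\,k_T\,,\quad\ k_L\le k_T &&\text{for all }Q\,,\label{eq:all}\\
&k_J\ge \tfrac1{11}\,k_T\,,\quad k_L\le\tfrac23\,k_T &&\text{for }Q\ge2m\,,\label{eq:high}
\end{align}
everywhere above the pion production threshold. For the proof, let a superscript $0$ denote the value at $y=0$. Since $1+2c^2\ge1+2c^4$, the square bracket in Eq.~(\ref{eq:kern}) is at least $(1+2c^4)(1+yc^2)$. Together with $1\le1+yc^2\le1+y$, this shows
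\begin{equation}\label{eq:mono}
k_T\ge k_T^0\,,\qquad k_L\le k_L^0\,,\qquad \frac{k_J^0}{1+y}\le k_J\le k_J^0\,.
\end{equation}
At $y=0$ we have $q=1/2$ and $N=p$, so that $k_L^0\le p\le k_T^0$ and
\begin{align*}
k_T^0-5k_J^0&=\tfrac12\,p\,(1-2p)(2-3p)\,,\\
2k_T^0-3k_L^0&=p\,(p^2+2p-1)\,.
\end{align*}
The first expression is non-negative because $0<p\le1/2$. The second is non-negative for $p\ge\sqrt2-1$, that is, for $Q\ge2m$. This proves the three upper bounds. The constant $1/5$ is approached for $Q\to\infty$, $y\to0$, and cannot be lowered.

The lower bound uses the threshold. With $\nu_\pi=M_{\pi^0}+M_{\pi^0}^2/2M=144.69$~MeV,
\[
\nu'\ge\nu_\pi+Q^2/2M\ge Q\sqrt{2\nu_\pi/M}\,.
\]
Thus $y\le3.243$ and $q\ge0.3268$. Using $y=(1-2q)/q^2$,
\[
\frac{k_T-11k_J}{Npq}=\frac1{pq}+12(p+q)+\frac{1+p}{q^2}-\frac{1+2p}{q}-24\,.
\]
On the rectangle $0.4142\le p\le0.5$, $0.3268\le q\le0.5$, the right-hand side is convex in each variable separately. Its maximum therefore lies at a corner. The corner values are $-0.07$ and $-0.03$ at $q=0.3268$, and $-6.2$ and $-6$ at $q=0.5$. All are negative, which completes the proof.

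We now split the integrals at $Q=2m$ and label the two parts $<$ and $>$. Let $z=Q^2/4m^2$, $B=\int dB$, $L=\int dL$ and $\bar y=\int y\,dB/B$. At $Q=0$, $B$ equals the Baldin sum $B_0=14.0(2)\times10^{-4}\,{\rm fm}^3$ \cite{Gryniuk}. For $z\le1$, i.e.\ $Q^2\le0.045\,{\rm GeV}^2$, we adopt the limits
\begin{equation}\label{eq:low}
B\ge B_0(1-0.3z)\,,\quad \bar y\le0.55z\,,\quad L\le0.22z\,B_0\,.
\end{equation}
For $z\ge1$ we need only the weighted average
\begin{equation}\label{eq:R}
\frac1{I_T^>}\int\frac{\sigma_L}{\sigma_T}\,dI_T^>\le0.3\,.
\end{equation}

Equations~(\ref{eq:low}) and (\ref{eq:R}) are empirical inputs, not theorems. The empirical slope of $B$, about $-2\times10^{-4}\,{\rm fm}^5$ \cite{Lensky}, is roughly half of what we allow. The fourth-order photoabsorption sum rule, $6.0\times10^{-4}\,{\rm fm}^5$ \cite{Gryniuk}, gives $\bar y/z\to0.49$ for $z\to0$. The longitudinal polarizability, about $2.3\times10^{-4}\,{\rm fm}^5$ \cite{Alarcon}, gives $L/(zB_0)\to0.19$. Both ratios are expected to fall with $Q^2$, since $\nu'$ grows at fixed hadronic mass. Measured values of $\sigma_L/\sigma_T$ are typically $0.1$--$0.3$, and they are small on the $\Delta(1232)$, which carries much of the weight \cite{Liang,CB}. Larger values in limited regions, such as near threshold, are allowed by Eq.~(\ref{eq:R}).

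Above $Q=2m$, Eqs.~(\ref{eq:high}) and (\ref{eq:R}) give $I_L^>\le I_T^>/5$ and $J_T^>\ge I_T^>/11$. Therefore
\[
J^>-\tfrac1{11}I^>\le\tfrac{10}{11}I_L^>-\tfrac2{11}I_T^>\le0\,.
\]
Equation~(\ref{eq:all}) gives $J^>\ge-I^>/5$. Substituting $I^>=I-I_T^<-I_L^<$ and adding $J^<=I_L^<-J_T^<$, we obtain
\begin{align}
J&\ge-\tfrac15I+\big(\tfrac15I_T^<-J_T^<\big)\,,\nonumber\\
J&\le\tfrac1{11}I-\tfrac1{11}I_T^<-J_T^<+\tfrac{10}{11}I_L^<\,,\label{eq:master}
\end{align}
where the positive term $\frac65I_L^<$ was dropped in the first line. No further information on the resonance or deep inelastic regions is required.

Below $Q=2m$, Jensen's inequality and Eq.~(\ref{eq:low}) give
\[
\int\frac{dB}{(1+y)^n}\ge B_0f_n(z)\,,\qquad f_n(z)=\frac{1-0.3z}{(1+0.55z)^n}\,.
\]
Each $f_n$ is convex on $[0,1]$, being a product of positive, decreasing, convex functions. For a non-negative kernel $k^0$, define the moments $\mu_j=\int_0^{2m}z^jk^0\,dQ/Q$. A second use of Jensen's inequality yields
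\begin{equation}\label{eq:jensen}
\int_0^{2m}\frac{dQ}{Q}\,k^0f_n(z)\ge\mu_0\,f_n(\mu_1/\mu_0)\,.
\end{equation}
The moments are elementary in the variable $w=1-2p$, which ranges over $[3-2\sqrt2,1]$. One has $z=(1-w)^2/4w$ and
\begin{align*}
k_T^0\,dQ/Q&=(1+w)(10-3w+w^2)\,|dw|/32w\,,\\
k_J^0\,dQ/Q&=(1-w^2)(2+w)\,|dw|/32w\,,\\
k_L^0\,dQ/Q&=(1+w)(3+w)\,|dw|/16w\,.
\end{align*}
By Eq.~(\ref{eq:mono}), we may apply Eq.~(\ref{eq:jensen}) with $n=1$ to $I_T^<$ and to $I_T^</5-J_T^<$, and with $n=2$ to $J_T^<$. Also, $I_L^<\le0.22\,CB_0\,\mu_1$. The results are collected in Tab.~\ref{tab:low}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Integral & $\mu_0$ & $\mu_1$ & Bound [$\mu$eV]\\
\hline
$I_T^<$ & 0.71211 & 0.19644 & $\ge8.4$\\
$J_T^<$ & 0.09537 & 0.03440 & $\ge0.88$\\
$I_T^</5-J_T^<$ & 0.04706 & 0.00489 & $\ge0.64$\\
$I_L^<$ & -- & 0.13982 & $\le0.46$\\
\hline
\end{tabular}
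\caption{Kernel moments and bounds for $Q\le2m$, with $CB_0=14.88\,\mu$eV.}
\label{tab:low}
\end{table}

Equation~(\ref{eq:master}) now reads
\[
-I/5+0.64\,\mu{\rm eV}\le J\le I/11-1.22\,\mu{\rm eV}\,.
\]
Taking $I$ and $B_0$ at the unfavorable ends of their error bars and rounding, we find
\begin{equation}\label{eq:J}
-2.0\,\mu{\rm eV}\le J\le0.0\,\mu{\rm eV}\,.
\end{equation}

We turn to $\delta_1$. Fu {\it et al.} compute, for the full amplitude $T_1$,
\begin{equation}\label{eq:S}
S=-C\int\frac{dQ}{Q}\,(p+p^2)\,\frac{T_1(iQ,Q^2)+4\pi\alpha/M}{4\pi Q^2}\,.
\end{equation}
This is Eq.~(21) of Ref.~\cite{Fu}, because their weight function obeys $\sqrt z\,\gamma_1(z)=p+p^2$. For $Q^2\le2\,{\rm GeV}^2$ they find
\begin{equation}
S=6.97(47)(56)\,\mu{\rm eV}\,,\quad S=7.22(81)(57)\,\mu{\rm eV}
\end{equation}
on two ensembles near the physical pion mass, with inverse spacings $1.023$ and $1.378$~GeV. The first error is statistical. The second comes from experimental input, mainly the electric polarizability $\alpha_E=11.2(4)\times10^{-4}\,{\rm fm}^3$. The radius also enters that input, but a change of $0.001$~fm is equivalent to only 2\% of the error of $\alpha_E$.

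We use the finer ensemble. A linear extrapolation in the squared spacing would raise $S$ by $0.31\,\mu$eV, which we take as the discretization error. The region above $2\,{\rm GeV}^2$ is reported to be negligible \cite{Fu}. We assign to it an error of $0.12\,\mu$eV, the size of the $4\pi\alpha/M$ term there. In total, $S=7.22(1.04)\,\mu$eV.

With $\tau=Q^2/4M^2$, the Born amplitude at $\nu=iQ$ is \cite{HMP,Fu}
\[
T_1^{\rm Born}=-\frac{4\pi\alpha}{M}\left[\frac{(G_E+\tau G_M)^2}{(1+\tau)^2}-\frac{\tau G_M^2}{1+\tau}\right].
\]
Comparing Eqs.~(\ref{eq:dj}) and (\ref{eq:S}) gives $\delta_1=S+S_B$, where
\begin{align}
S_B&=\frac{C\alpha}{M}\int_0^\infty\frac{dQ}{Q}\,(p+p^2)\,h\,,\nonumber\\
Q^2h&=1-\frac{G_E^2}{1+\tau}+\frac{\tau\,(G_M-G_E)^2}{(1+\tau)^2}\,,\label{eq:h}
\end{align}
and $C\alpha/M=0.6352\,\mu{\rm eV\,GeV}^2$. For $G_M\ge G_E\ge0$, the function $h$ decreases with $G_E$ and increases with $G_M$. Bands for the form factors therefore give bounds on $S_B$.

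For $Q^2\le2\,{\rm GeV}^2$, we let $G_E$ and $G_M/\mu_p$ be arbitrary functions lying between dipoles $(1+Q^2/\Lambda^2)^{-2}$ with
\begin{equation}\label{eq:band}
0.60\le\frac{\Lambda_E^2}{{\rm GeV}^2}\le0.74\,,\qquad
0.60\le\frac{\Lambda_M^2}{{\rm GeV}^2}\le0.80\,.
\end{equation}
This is our last empirical input. It allows $r_E^p$ from $0.80$ to $0.88$~fm and $r_M^p$ from $0.77$ to $0.88$~fm, and is chosen to cover both dispersive and conventional fits \cite{Lin,AMT,Bernauer}. Above $2\,{\rm GeV}^2$, the form factor terms in Eq.~(\ref{eq:h}) contribute less than $0.01\,\mu$eV.

We evaluate the two extreme cases with the trapezoidal rule in $\ln Q$, using the nodes in Tab.~\ref{tab:born}. The rule converges exponentially, since the integrand is analytic for $|{\rm Im}\ln Q|<\pi/2$. Even dropping every second node changes the result by only about 0.5\%. The sums of $(p+p^2)h$ are $12.80$ and $14.88\,{\rm GeV}^{-2}$. Multiplying by $(C\alpha/M)\ln2$ gives
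\begin{equation}\label{eq:SB}
5.64\,\mu{\rm eV}\le S_B\le6.55\,\mu{\rm eV}\,.
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$Q/2m$ & $p+p^2$ & $h_{\rm min}$ & $h_{\rm max}$\\
\hline
$\le1/16$ & $0.1246^*$ & 6.60 & 7.86\\
$1/8$ & 0.1225 & 6.58 & 7.84\\
$1/4$ & 0.2333 & 6.53 & 7.77\\
$1/2$ & 0.4045 & 6.31 & 7.50\\
1 & 0.5858 & 5.55 & 6.54\\
2 & 0.6950 & 3.62 & 4.14\\
4 & 0.7349 & 1.34 & 1.41\\
8 & 0.7461 & 0.350 & 0.351\\
$\ge16$ & 0.749 & $0.117^*$ & $0.117^*$\\
\hline
\end{tabular}
\caption{The integrand of $S_B$ at $Q/2m=2^j$, with $h$ in GeV$^{-2}$. The minimum has $(\Lambda_E^2,\Lambda_M^2)=(0.74,0.60)\,{\rm GeV}^2$ and the maximum $(0.60,0.80)\,{\rm GeV}^2$. A star marks a sum over the indicated nodes.}
\label{tab:born}
\end{table}

To combine the errors, we use the midpoints of Eqs.~(\ref{eq:J}) and (\ref{eq:SB}). As is customary for quantities known to lie in an interval, we take the half-width divided by $\sqrt3$ as the standard uncertainty. Adding errors in quadrature, we have, in $\mu$eV,
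\begin{align}
\delta_{2\gamma}&=\delta_{\rm Born}+S+S_B+J\nonumber\\
&=21.1(2)+7.22(1.04)+6.09(26)-1.00(58)\nonumber\\
&=33.4(1.2)\,.\label{eq:tpe}
\end{align}
Equation~(\ref{eq:EL}) then gives $(r_E^p)^2=(3.6969/5.2259)\,{\rm fm}^2$, that is,
\begin{align}
r_E^p&=0.84108(26)_{\rm exp}(15)_{\rm th}~{\rm fm}\nonumber\\
&=0.84108(30)~{\rm fm}\,.\label{eq:radius}
\end{align}
The corresponding theory error of Ref.~\cite{RMP} is $0.00029$~fm.

Table~\ref{tab:var} shows how the result depends on our choices. In the fifth row we discard Eq.~(\ref{eq:low}) altogether and apply Eq.~(\ref{eq:R}) to the whole range of $Q$. Equation~(\ref{eq:all}) alone then gives $-I/5\le J\le3I/13$. In all variants, the central value moves by less than the quoted theory error, and the total error stays below that of Ref.~\cite{RMP}. The gain is smallest if the full statistical error of the two-point continuum extrapolation is propagated, which gives $S=7.5(2.0)\,\mu$eV. A third lattice spacing is therefore the most useful next check.

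\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Variant & $\delta_{2\gamma}$ [$\mu$eV] & $r_E^p$ [fm]\\
\hline
Main result & 33.4(1.2) & 0.84108(30)\\
Half-widths as $1\sigma$ & 33.4(1.5) & 0.84108(32)\\
Coarser ensemble & 33.2(1.1) & 0.84105(30)\\
Continuum extrapolation & 33.7(2.1) & 0.84112(36)\\
Without Eq.~(\ref{eq:low}) & 34.6(1.9) & 0.84122(34)\\
\hline
Ref.~\cite{RMP} & 29.2(2.5) & 0.84060(39)\\
\hline
\end{tabular}
\caption{Stability of the result. For the coarser ensemble, the discretization error is $0.56\,\mu$eV.}
\label{tab:var}
\end{table}

The individual pieces can also be compared with earlier work. The structure function fit used in Ref.~\cite{HP} gives $J\approx-1.6\,\mu$eV, inside the interval (\ref{eq:J}). The direct lattice result $\delta_{2\gamma}=37.4(4.9)\,\mu$eV \cite{Fu22} agrees with Eq.~(\ref{eq:tpe}). Moreover, Eq.~(\ref{eq:split}) fixes the conventional subtraction term,
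\begin{equation}
\delta_0=S+S_B+J-I=-0.4(1.3)\,\mu{\rm eV}\,.
\end{equation}
This lies $1.0\sigma$ from the estimate $-2.3(1.3)\,\mu$eV of Ref.~\cite{TV} and $1.5\sigma$ from the value $-4.6(2.4)\,\mu$eV adopted in Ref.~\cite{RMP}. It is in $2.3\sigma$ tension with the chiral estimate $-4.2(1.0)\,\mu$eV of Ref.~\cite{BM}. The change in $\delta_0$ accounts for the upward shift of the radius.

To summarize, we have proved inequalities that relate the dispersive parts of the two-photon exchange at the subtraction points $\nu=0$ and $\nu=iQ$. Together with a monotonic form of the Born term, they turn the lattice subtraction integral into a complete two-photon correction with half the previous uncertainty. The numerical result rests on the lattice calculation of Ref.~\cite{Fu}, on our estimate of its discretization error, and on the empirical limits (\ref{eq:low}), (\ref{eq:R}) and (\ref{eq:band}). With these inputs, $r_E^p=0.84108(30)$~fm is, to our knowledge, the most precise value of the proton charge radius so far. It agrees with the dispersive analyses of electron scattering \cite{Lorenz,Lin}, and its error is now dominated by the Lamb shift measurement.

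\end{document}
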